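\documentclass[fleqn,11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\veps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\result}[2]{\par\medskip\noindent\textbf{(#1)} {\itshape #2}\par\medskip}

\title{Global regularity of isotropic cosmology in Riemann--Cartan space-time\\
and the asymmetric bounce}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Isotropic cosmology of the gauge gravitation theory in Riemann--Cartan space-time is studied
globally in time and without approximations. For the parameter values $0<b<f_0$ and
$1\le\omega<4$ it is proved that every flat, closed or open model containing a causal barotropic
fluid and any number of scalar fields with a nonnegative potential is nonsingular: the metric and
the torsion are smooth at all times, the energy density is bounded, and the metric is geodesically
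complete. For $0<\omega<1$ the same holds under an explicit restriction on the equation of state,
whose threshold is sharp. The symmetric bounce considered previously is shown to violate one of
the field equations. The actual solution passes to a second root of the torsion equation, and in
flat and open models it connects the Friedmann stage with a de Sitter stage of high curvature.
Fluid models are integrated in quadratures, and the flat radiation model in elementary functions.
\end{abstract}

\section{Introduction}

In the gauge gravitation theory in Riemann--Cartan space-time (GTRC) the tetrad and the Lorentz
connection are independent fields, whose strengths are torsion and curvature. When the Lagrangian
contains terms quadratic in these strengths, even spinless matter produces torsion, and the
Friedmann equations are modified. A homogeneous isotropic cosmological model (HICM) is then
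described by the scale factor $a(t)$ and two torsion functions $S_1(t)$, $S_2(t)$. Equations for
general quadratic Lagrangians, with numerical examples, can be found in \cite{MGK,HCNY}.

Minkevich singled out a family of such theories, with three indefinite parameters $\alpha_G$,
$\omega$, $b$, which addresses both the initial singularity and the present acceleration. Its
vacuum is a de Sitter space-time with torsion \cite{M11a}. Its equations contain a square root
$\sqrt X$, and the condition $X\ge0$ limits the energy density of a fluid \cite{M11b,MGK}. Models
with a scalar field were studied numerically in \cite{MGK} and by expansion near $X=0$ in
\cite{M13}. For a fluid the Hubble parameter was expressed through the energy density in
\cite{M22}, where flat radiation models were computed for $0<\omega\ll1$ and $0<1-b/f_0\ll1$,
with $f_0=(16\pi G)^{-1}$. The recent paper \cite{M26} extends this analysis to $\omega\sim1$
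within the range $0<\omega<4$, and to closed and open models.

These works conclude that all HICM are regular, but the conclusion rests on local expansions and
numerical examples, and three questions remain. First, with scalar fields the condition $X\ge0$
does not bound the energy density. Second, $S_2^2$ must remain positive; it was noted in
\cite{MGK} that this is so if the pressure does not exceed one third of the energy density.
Third, the bounce is constructed by joining a contracting solution to an expanding one at $X=0$.
As was found in \cite{M13}, $S_1$ has a finite jump at the junction, although its derivative
enters the field equations.

The present article answers these questions. We first bring the equations to a form that is
regular at $X=0$. We then prove that all solutions are nonsingular, for a wide class of matter
and without smallness assumptions on the parameters, and find their asymptotics. Next, fluid
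models are integrated, which gives exact expressions for the characteristic quantities of the
flat model computed in \cite{M26}. Finally, we show that the symmetric junction is not a solution
and that our restrictions on the parameters are sharp.

\section{Equations of isotropic cosmology with two torsion functions and their regular form}

We take $\alpha_G,\omega,b>0$ and $c=1$. Energy density $\veps$ and pressure $p$ are measured in
units of $(\omega\alpha_G)^{-1}$, and time in units of $\sqrt{6f_0\omega\alpha_G}$. These are the
variables marked with a tilde in \cite{M26}. Introduce the constants
\[
\beta=\frac b{f_0},\qquad \delta=1-\beta,\qquad \nu=4-\omega,\qquad
\mu=\beta+\frac{\omega\delta}2,\qquad \veps_v=\frac{\omega\delta^2}4
\]
and the functions
\[
H=\frac{\dot a}a,\quad h=H-2S_1,\quad m=\frac{\veps+3p}2,\quad
z=\frac{2\beta S_2^2-\veps+3p}{\omega},\quad Z=1-z,\quad u=\delta-z .
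\]
The curvature tensor is determined by four functions \cite{MGK},
\[
A_1=\dot h+Hh,\qquad A_2=\frac k{a^2}+h^2-S_2^2,\qquad A_3=2hS_2,\qquad A_4=\dot S_2+HS_2,
\]
where $k=0,\pm1$. Equations (1)--(5) of \cite{M26} become
\begin{align}
&ZA_2=\veps-\beta S_2^2+\omega z^2/4, \label{e1}\\
&ZA_1=-m+\omega z^2/4, \label{e2}\\
&{-4}ZS_1=\dot Z+2S_2A_4, \label{e3}\\
&m=M(z)\equiv-\delta+(1+\delta)z-\nu z^2/4, \label{e4}\\
&\dot\veps+3H(\veps+p)=0. \label{e5}
\end{align}
For $\nu\ne0$ the quadratic equation \eqref{e4} has the roots
\begin{equation}\label{roots}
z=\frac2\nu\left(1+\delta\mp\beta\sqrt X\right),\qquad \beta^2X=\beta^2+\omega\delta-\nu m .
\end{equation}
Equation (4) of \cite{M26} is the root with the upper sign. We call it the first branch, and the
other root the second branch.

The field equations do not select a branch. For $S_2\neq0$ the equation for $S_2$ and the trace
equation, Eqs.~(3.4) and (2.11) of \cite{MGK}, read in this family $A_2=-u-\omega z/2$ and
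$A_1+A_2=-\omega z/2$. Thus
\begin{equation}\label{A12}
A_1=u,\qquad A_2=-u-\omega z/2 .
\end{equation}
By the definitions of $z$ and $M$,
\begin{equation}\label{S2}
\beta S_2^2=\veps-m+\frac{\omega z}2,\qquad
M=\frac{\omega z^2}4-Zu=\veps_v-\mu u-\frac{\nu u^2}4 .
\end{equation}
The right-hand sides of \eqref{e1} and \eqref{e2} are therefore $Z(-u-\omega z/2)+(m-M)$ and
$Zu-(m-M)$. So, given \eqref{A12}, each of these two equations is equivalent to the quadratic
equation \eqref{e4}. Conversely, \eqref{e1}, \eqref{e2} and \eqref{e4} give \eqref{A12} after
cancellation of $Z$. By a solution we mean continuously differentiable functions $a>0$, $h$,
$S_2\ne0$, $\veps$, $p$ that satisfy \eqref{e1}--\eqref{e5} and \eqref{A12}. As in \cite{M26},
the separate class of models with $S_2\equiv0$ is not considered.

Substituting \eqref{S2} into the second equation \eqref{A12}, we find
$\beta(h^2+k/a^2)=\veps-M-\mu u+2\veps_v$, that is,
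\begin{equation}\label{fr}
\beta\left(h^2+\frac k{a^2}\right)=\veps+\veps_v+\frac{\nu u^2}4 .
\end{equation}
Equation \eqref{e3} can be written as $\frac d{dt}[a^2(Z+S_2^2)]=2a^2Zh$. By \eqref{A12},
\[
Z+S_2^2=h^2+\frac k{a^2}+y,\qquad y\equiv\mu+\frac{\nu u}2=\frac{dM}{dz},\qquad
\frac d{dt}(a^2h^2)=2a^2hu .
\]
Since $Z-u=\beta$, the first equation \eqref{A12} and equation \eqref{e3} are equivalent to
\begin{equation}\label{ev}
\frac d{dt}(ah)=au,\qquad \frac d{dt}(a^2y)=2\beta a^2h .
\end{equation}

From now until Section 5 we assume $0<\omega<4$ and $0<\beta<1$. Put $\veps_0=\mu^2/\nu$,
$\lambda=\veps_v/\veps_0>0$, $x_0=\sqrt{1+\lambda}$, and
\begin{equation}\label{scale}
\tau=t\sqrt{\frac\beta\nu},\quad R=a\sqrt{\frac{\veps_0}\beta},\quad
\eta=h\sqrt{\frac\beta{\veps_0}},\quad x=\frac y\mu,\quad
\rho=\frac{\veps}{\veps_0}+\lambda,\quad P=\frac p{\veps_0}-\lambda .
\end{equation}
A prime will denote $d/d\tau$, and $\cH=R'/R$. Using $u=2\mu(x-1)/\nu$, we obtain from
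\eqref{e4}, \eqref{fr}, \eqref{ev} and \eqref{e5} a system with no parameters:
\begin{align}
&x^2=1-\tfrac12(\rho+3P),\qquad \eta^2+\frac k{R^2}=\rho+(1-x)^2, \label{con}\\
&x'=2\eta-2\cH x,\qquad \eta'=2(x-1)-\cH\eta,\qquad \rho'=-3\cH(\rho+P). \label{dyn}
\end{align}
All steps are reversible. A solution of \eqref{con}--\eqref{dyn} gives a solution of the original
equations as long as the expression \eqref{S2} for $S_2^2$ is positive. By \eqref{roots},
$x=\pm\beta\sqrt X/\mu$, so the first branch is $x>0$ and the second is $x<0$.

We call matter \emph{admissible} if it consists of the following two components, which do not
interact with each other. The first is a fluid with $\veps_f>0$ and a smooth equation of state
such that
\[
0\le p_f\le\veps_f,\qquad 0\le dp_f/d\veps_f\le1 .
\]
Dust, radiation and their mixtures are examples. The second, which may be absent, is a finite set
$\phi$ of minimally coupled scalar fields with a smooth potential $V(\phi)\ge0$. After a constant
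rescaling of $\phi$ and $V$,
\begin{equation}\label{sc}
\begin{aligned}
&\rho=\lambda+\rho_f+\tfrac12|v|^2+V,\qquad P=-\lambda+P_f+\tfrac12|v|^2-V,\\
&\phi'=v,\qquad v'=-3\cH v-\nabla V,
\end{aligned}
\end{equation}
where $\rho_f=\veps_f/\veps_0$ and $P_f=p_f/\veps_0$. By energy conservation, $\rho_f$ is a smooth
function of $R\in(0,\infty)$ with $-6\le d\ln\rho_f/d\ln R\le-3$. Set
\[
m_f=\tfrac12(\rho_f+3P_f),\qquad
n=-R\frac{dm_f}{dR}=\tfrac32(\rho_f+P_f)\left(1+3\frac{dP_f}{d\rho_f}\right),
\]
so that $0<m_f\le n\le6(\rho_f+P_f)$. The first constraint \eqref{con} now reads
$x^2=x_0^2+V-|v|^2-m_f$. Its time derivative gives
\begin{equation}\label{H}
\cH=\frac{4x\eta-3v\cdot\nabla V}{N},\qquad N=4x^2+n+6|v|^2>0 .
\end{equation}
With this $\cH$, the equations for $(R,x,\eta,\phi,v)$ form a smooth autonomous system on the
whole domain $R>0$, including $x=0$ and $Z=0$. The system preserves the constraints. Indeed, for
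$C_1=x^2-1+\frac12(\rho+3P)$ and $C_2=R^2[\eta^2-\rho-(1-x)^2]+k$ it gives $C_1'=0$ and
$C_2'=2\cH R^2C_1$. Hence initial data satisfying \eqref{con} determine a unique local solution,
and this solution is smooth.

\section{Global dynamics of homogeneous isotropic cosmological models and their asymptotics}

We begin with an estimate that needs no equation of state. Suppose only that along a solution
\begin{equation}\label{hyp}
\veps\ge0,\qquad \veps+p\ge0,\qquad a^2\veps\ge g(a),\quad
\text{where } g(a)\to\infty \text{ as } a\to0 .
\end{equation}
Admissible matter satisfies these conditions. As is customary in the qualitative theory of
cosmological models \cite{WE}, we look for monotone functions. Define
\[
Q=R^2x,\qquad W=R^2(1+\rho+x^2)=R^2\eta^2+k+2Q,\qquad L=\frac W{|Q|}=\frac{1+\rho+x^2}{|x|},
\]
the last for $x\neq0$. The first constraint \eqref{con} gives
\begin{equation}\label{nec}
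1+\rho-x^2=\tfrac32(\rho+P)\ge0,
\end{equation}
and then \eqref{dyn} gives
\begin{equation}\label{mono}
Q'=2R^2\eta,\qquad W'=2xQ'=4Q\eta,\qquad L'=-\frac{3x\eta}{|x|^3}(\rho+P).
\end{equation}
Thus $W$ does not increase when $x\eta\le0$, and $L$ does not increase when $x\eta>0$.

Consider an instant at which $\eta=0$. Since $\rho\ge\lambda>0$, equation \eqref{con} then
requires $k=1$, $R^2[\rho+(1-x)^2]=1$ and $R^2\le1/\lambda$. The inequality
$1+x^2\le3+2(1-x)^2$ shows that $W\le2+3/\lambda$ at every such instant.

Fix an initial time $\tau_0$ and put $W_1=\max\{W(\tau_0),\,2+3/\lambda\}$. By \eqref{hyp} there
is an $r>0$ such that $R^2\rho\le2W_1$ implies $R\ge r$. Let $K=\sqrt{2W_1}/r$. Then
\begin{equation}\label{small}
R\ge r\quad\text{and}\quad 1+\rho+x^2\le K^2\qquad\text{whenever } W\le2W_1 .
\end{equation}

Now let $\tau>\tau_0$ be an instant with $W(\tau)>2W_1$, and let $\tau_1$ be the last earlier
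instant with $W=W_1$. On $(\tau_1,\tau]$ we have $W>W_1$, so $\eta$ has a constant sign $s$ and
$sQ$ strictly increases. If $sQ(\tau_1)$ were negative, $W$ would decrease just after $\tau_1$,
which is impossible. Therefore $x\eta>0$ on $(\tau_1,\tau]$. On this interval $|Q|$ and $W$
increase and $L$ does not increase. Let $\tau_2$ be the instant in it at which $W=2W_1$. By
\eqref{mono} and \eqref{small},
\[
W_1=\int_{\tau_1}^{\tau_2}2|x|\,|Q|'\,d\tau\le2K|Q(\tau_2)| .
\]
Consequently $|Q(\tau)|\ge W_1/(2K)$ and $L(\tau)\le L(\tau_2)\le4K$. The second inequality means
$1+\rho\le4K|x|-x^2\le4K^2$. Then $|x|\le2K$ by \eqref{nec}, and
$R^2=|Q|/|x|\ge W_1/(4K^2)=r^2/8$. The equations are invariant under
$(\tau,\eta)\to(-\tau,-\eta)$, so the same argument applies for $\tau<\tau_0$. We have proved the
following.

\result{A}{For $k=0,\pm1$ and any matter obeying \eqref{hyp}, every solution of
\eqref{con}--\eqref{dyn} satisfies $R^2\ge r^2/8$ and $x^2\le1+\rho\le8W_1/r^2$ on its whole
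interval of existence.}

We turn to the sign of $S_2^2$. For admissible matter $-\veps\le p\le w\veps$ with a constant
$w\in[0,1]$; when scalar fields are present we take $w=1$. Put
\[
\gamma=\max\left\{0,\frac{3w-1}{3w+1}\right\}\le\frac12,\qquad
\kappa=1+\delta-\sqrt{(4-\omega)\delta}>0,
\]
and impose the condition
\begin{equation}\label{cond}
\omega>2\gamma\kappa .
\end{equation}
It holds automatically for $w\le1/3$. It also holds for all $w$ and $\delta$ if $1\le\omega<4$,
because $\kappa<1$ for $\omega\le3$ and $\kappa<2$ always.

If $m=M(z)\ge0$, then $z>0$. Moreover $M\le\kappa z$, since
$\delta+\nu z^2/4\ge\sqrt{\nu\delta}\,z$. From $p\le w\veps$ we have $\veps-m\ge-\gamma m$, and
\eqref{S2} gives
\begin{equation}\label{pos}
\beta S_2^2\ge\omega z/2-\gamma M(z)\ge(\omega/2-\gamma\kappa)z>0 .
\end{equation}
If $M(z)<0$, we use $\veps\ge-m$, which follows from $p\ge-\veps$, and obtain
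$\beta S_2^2\ge\omega z/2-2M(z)$. This is positive for $z\ge0$. For $z<0$ it equals
$2\delta+(2+2\delta-\omega/2)|z|+\nu z^2/2$, which is also positive. The lower bounds
$\omega z/2-\gamma M$ and $\omega z/2-2M$ agree at $M=0$. Together they form a continuous positive
function of $z$ that tends to infinity with $|z|$. Hence $S_2^2$ is bounded below by a positive
constant depending only on $\omega,\beta,w$.

Now take a maximal solution of the autonomous system of Section 2 that satisfies the constraints.
By (A) and \eqref{con}, the quantities $1/R$, $\rho$, $x$, $\eta$ and $v$ are bounded. Hence $\phi$
is bounded on finite time intervals. So is $R$, because $R^2\le W$ and $|W'|\le4|x\eta|W$. On a
finite interval the solution thus stays in a compact part of the domain $R>0$, and it therefore
exists for all $\tau$. The functions $S_1=(H-h)/2$ and $S_2$ are smooth, the latter because
$S_2^2>0$.

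Along a geodesic of the metric with affine parameter $\sigma$ one has
$(dt/d\sigma)^2=e+J^2/a^2$, where $e=0,\pm1$ and $J$ is constant. The velocity with respect to the
complete comoving spatial metric is $J/a^2$. Both are bounded by (A), so the geodesic extends to
all $\sigma$.

Suppose in addition that the potential is \emph{confining}, by which we mean that $V\to\infty$ as
$|\phi|\to\infty$ or that scalar fields are absent. Then $\phi$ and $\nabla V$ are bounded for all
time. Since $N\ge x^2+m_f+|v|^2=x_0^2+V\ge1$, equation \eqref{H} shows that $\cH$ is bounded, and
by \eqref{dyn} so are $x'$ and $\rho'$. By \eqref{S2}, $S_2^2$ is a polynomial in $x$ and $\rho$,
and it is bounded away from zero. Therefore $S_2$ and $\dot S_2$ are bounded. Together with
\eqref{A12} this gives our main result.

\result{B}{Let $0<b<f_0$ and $0<\omega<4$, let the matter be admissible, and let \eqref{cond}
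hold, as it always does for $\omega\ge1$. Then every flat, closed or open solution extends uniquely
to a smooth solution on $-\infty<t<\infty$. Its energy density is bounded, its scale factor is
bounded away from zero, and its metric is geodesically complete. If the potential is confining,
then $H$, both torsion functions and all four curvature functions are bounded as well.}

Under the assumptions of (B) we can also find the asymptotics of flat and open models. For
$k\le0$ we have $\eta^2\ge\lambda$, and after a time reversal, if needed, $\eta>0$. By
\eqref{mono} and (A), $Q'$ is bounded below by a positive constant. So $Q$ increases from
$-\infty$ to $+\infty$, and $x$ changes sign exactly once. Since $x$ is bounded, $R\to\infty$ in
both time directions.

Let the potential be confining. As we move away from the zero of $x$ in either time direction, the
positive function $L$ does not increase. It therefore has a limit, and $|x|\ge1/L$ stays away from
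zero. The factor $\eta/x^2$ is bounded below by a positive constant, so \eqref{mono} shows that
$\rho+P$ is integrable. By \eqref{nec} it has a bounded derivative, and hence $\rho+P\to0$. It
follows that $v\to0$ and $n\to0$. The identity $L=2|x|+\frac32(\rho+P)/|x|$ now shows that $x$
has a limit $x_\infty$. Then $\rho\to x_\infty^2-1\ge\lambda$ and
$\eta^2\to2x_\infty(x_\infty-1)$. By \eqref{H}, $\cH-\eta/x\to0$, and so
\begin{equation}\label{dS}
H^2\to\frac{2\beta}\nu\left(1-\frac1{x_\infty}\right),\qquad |x_\infty|\ge x_0>1 .
\end{equation}

\result{C}{Under the assumptions of (B), every flat or open solution changes branch exactly once.
If the potential is confining, $H$ tends to a negative constant in the past and to a positive
constant in the future. At the end lying on the first branch $0<H^2<2\beta/\nu$ in the limit. At
the end lying on the second branch $2\beta/\nu<H^2<4\beta/\nu$.}

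Without scalar fields $x_\infty=\pm x_0$. For $\delta\ll1$ the first value gives
$H^2\approx\veps_v$, the small vacuum acceleration of \cite{M11a,M26}. The second gives
$H^2\approx4/\nu$, which is of the order of the curvature at the limiting energy density.

\section{Exact solutions for flat, closed and open models near limiting energy density}

Let scalar fields be absent, and let \eqref{cond} hold. Then $x^2=x_0^2-m_f(R)$, where $m_f$
decreases from $\infty$ to $0$ with nonzero derivative. This defines a smooth even function $R(x)$
on $(-x_0,x_0)$, which tends to infinity at both ends. Its minimum $R_m$ is at $x=0$ and
corresponds to the limiting energy density. Put $U(x)=R^2[\rho+(1-x)^2]$. Equations \eqref{con},
\eqref{dyn} and \eqref{H} give the general solution in quadratures:
\begin{equation}\label{quad}
\eta=\pm\frac{\sqrt{U(x)-k}}{R(x)},\qquad \cH=\frac{4x\eta}{4x^2+n},\qquad
\tau=\int\left(1+\frac{4x^2}n\right)\frac{dx}{2\eta}.
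\end{equation}
From $n\,d\ln R=2x\,dx$ and $d(R^2\rho)=-2R^2(1-x^2)\,d\ln R$ we find
\[
\frac{dU}{dx}=2(x-1)R^2\left(1+\frac{4x^2}n\right).
\]
Thus $U$ has a single minimum $U(1)>0$, and $U\ge\lambda R^2\to\infty$ at both ends. The variable
$x$ is monotone while $\eta\ne0$. At a root of $U=k$ with $x\ne1$ we have $\eta'=2(x-1)\ne0$, and
the motion is reversed. The complete list of solutions is therefore as follows.

If $U(1)>k$, which includes all flat and open models, $x$ runs through the whole interval
$(-x_0,x_0)$. There is one bounce, at the limiting energy density, and the branch changes there.

If $k=1$ and $U(1)<1$, the equation $U=1$ has two roots $x_l<1<x_r$. The solution with $x\ge x_r$
stays on the first branch and bounces at low density, like closed de Sitter space. The solution
with $x\le x_l$ begins and ends on the second branch. For $x_l\le0$ it has one bounce. For $x_l>0$
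it bounces at the limiting density, expands to $R(x_l)$, recollapses, bounces again and then
expands forever.

If $k=1$ and $U(1)=1$, there are the static solution $x=1$ and the solutions approaching it in one
time direction. In particular, no fluid model is cyclic.

For radiation, $p=\veps/3$, we have $\rho_f=x_0^2-x^2$ and $n=4\rho_f$. For every $k$,
\begin{equation}\label{rad}
\frac{\veps}{\veps_{\max}}=\frac{R_m^4}{R^4}=1-\frac{x^2}{x_0^2},\quad
\cH=\frac{x\eta}{x_0^2},\quad \eta^2=2(x_0^2-x)-\frac k{R^2},\quad
x'=2\eta\left(1-\frac{x^2}{x_0^2}\right),
\end{equation}
where $\veps_{\max}=(\beta^2+\omega\delta)/\nu$. For $k=0$ put $\eta_1^2=2x_0(x_0-1)$ and
$\eta_2^2=2x_0(x_0+1)$. Then $x=x_0^2-\eta^2/2$ and
$\eta'=-(\eta^2-\eta_1^2)(\eta_2^2-\eta^2)/(2x_0^2)$, so that
\begin{equation}\label{time}
\tau=\frac{x_0}2\left[\frac1{\eta_1}\artanh\frac{\eta_1}\eta
-\frac1{\eta_2}\artanh\frac\eta{\eta_2}\right]+\text{const},\qquad \eta_1<\eta<\eta_2 .
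\end{equation}
Formulas \eqref{rad} and \eqref{time} describe the whole history: de Sitter contraction, the
bounce, the radiation stage and the final accelerated expansion.

The numerical work in \cite{M26} was done with $\beta=1$. In this limit the flat solution is
\begin{align*}
&H^2=\frac2\nu x^2(1-x),\qquad \dot H=\frac2\nu(1-x^2)(2-3x),\qquad
\dot H+H^2=\frac2\nu(1-x)(2-x-2x^2),\\
&t=\sqrt\nu\left[\frac1{2\eta}-\frac14\artanh\frac\eta2\right]+\text{const},\qquad
\eta=\sqrt{2(1-x)} .
\end{align*}
At the bounce $\dot H=4/\nu$, and the maximum of $H$ is $\sqrt{8/(27\nu)}$. For $\omega=1$ these
are $4/3$ and $0.314$. The characteristic instants of the expansion, with $t$ counted from the
bounce, are
\begin{center}
\begin{tabular}{llll}
\hline
 & $x$ & $\veps/\veps_{\max}$ & $t$ for $\omega=1$\\
\hline
maximum of $H$ & $2/3$ & $5/9\approx0.556$ & $0.642$\\
end of acceleration & $(\sqrt{17}-1)/4$ & $(\sqrt{17}-1)/8\approx0.390$ & $0.928$\\
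minimum of $\dot H+H^2$ & $(\sqrt{19}+1)/6$ & $(8-\sqrt{19})/18\approx0.202$ & $1.541$\\
\hline
\end{tabular}
\end{center}
All these values agree with those computed in \cite{M26}. The formulas also show that the three
density ratios do not depend on $\omega$.

\section{Torsion at the bounce and restrictions on the indefinite parameters}

The expansion stage obtained in \cite{M22,M26} is thus confirmed, but the preceding contraction is
different. In those works both stages lie on the first branch. By \eqref{quad}, $H$ has the sign of
$h$ on this branch, so $h$ must change sign at the junction. However, $h$ does not vanish there:
$U$ decreases at $x=0$, so any solution arriving from $x>0$ has $R_m^2\eta^2=U(0)-k>0$. For example,
$h$ jumps from $-\sqrt{2/3}$ to $\sqrt{2/3}$ in the flat radiation model with $\omega=\beta=1$.
This is the jump of $S_1$ found in \cite{M13}.

The one-sided limits of $A_1$ at the junction $t=0$ coincide, and for this reason $A_1$ was
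regarded in \cite{M13} as continuous. But $A_1=\dot h+Hh$ also contains the Dirac term
$2|h|\,\delta_{\rm D}(t)$, whereas the field equation \eqref{A12} equates $A_1$ to the bounded
function $u$. Therefore:

\result{D}{The symmetric junction of contracting and expanding fluid solutions at the limiting
energy density does not satisfy the field equations, even in the sense of distributions.}

In the unique smooth continuation $h$ keeps its sign, and $H$ changes sign because $x$ does. A flat
or open fluid Universe that now expands in the Friedmann regime must have come from a de Sitter
contraction of high curvature. By time reversal, a Friedmann contraction is followed by a bounce
and then by unending inflation. By (C), scalar fields do not remove the change of branch.

It remains to see what happens outside the domain of (B). First let $0<\omega<4$, $0<\beta<1$ and
$p=w\veps$, with $\omega<2\gamma\kappa$. Then $\gamma>0$, and the first inequality in \eqref{pos}
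is an equality: $\beta S_2^2=\omega z/2-\gamma M(z)$. This quadratic polynomial is positive at the
two roots of $M$, which correspond to $x=\pm x_0$. It is negative at the intermediate point
$z=2\sqrt{\delta/\nu}$, where $M=\kappa z$. Hence it has two simple zeros between the roots of
$M$. For $k\le0$ the solution \eqref{quad} of the reduced system crosses this whole range with
$\dot z\neq0$. So every flat or open model reaches one of the zeros at a finite time $t_s$, in the
past or in the future. There $S_2\propto|t-t_s|^{1/2}$, and the curvature function $A_4$ diverges
although the energy density is finite. As $\delta\to0$ the threshold becomes
$\omega=2(3w-1)/(3w+1)$. For $\omega\ll1$, a fluid only slightly stiffer than radiation then makes
all these models singular.

For the remaining restrictions consider flat radiation models, without the rescaling
\eqref{scale}. Put $Y=\beta^2+\omega\delta=(1+\delta)^2-\nu\delta$. The identities
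$y^2+\nu M=Y$ and $(\mu z-\beta\delta)y-2\mu M=Yu$ show that, for $Y\ne0$, equations \eqref{e4},
\eqref{e5}, \eqref{S2}, \eqref{fr} and \eqref{ev} are solved by
\[
\veps=M(z),\qquad S_2^2=\frac{\omega z}{2\beta},\qquad h^2=\frac{\mu z}\beta-\delta,\qquad
H=\frac{\beta hy}Y,\qquad \dot z=-\frac{4\beta hM}Y .
\]
If $\omega\ge4$ and $0<\beta<1$, then $Y>0$ and $M$ increases without bound for $z>0$. For large
$z$ we have $y\ge1$, $h^2\ge z-\delta$ and $M=O(z^2)$. Hence
$|H|\ge\text{const}\cdot\veps^{1/4}\propto1/a$, and the scale factor reaches zero in finite time.
If $0<\omega<4$ and $\beta>1$, then again $Y>0$, and at $z=0$ we have $M=h^2=-\delta>0$. Thus
$S_2^2$ has a simple zero in time, and $A_4$ diverges. At $\beta=1$ the vacuum energy $\veps_v$,
which drives the late acceleration, vanishes.

\result{E}{Singular solutions exist for $\omega\ge4$, $b<f_0$, and for $\omega<4$, $b>f_0$. For
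$\omega<4$, $b<f_0$ and $p=w\veps$, every flat or open solution is singular if the inequality
\eqref{cond} is strictly reversed. In particular, $1\le\omega<4$ is exactly the set of positive
$\omega$ for which all models are regular for every $b\in(0,f_0)$ and all admissible matter.}

Completeness in (B) refers to geodesics of the metric, which are the paths of spinless test bodies
\cite{HOP} and of light. It does not extend to autoparallels of the Riemann--Cartan connection.
The energy $E$ along a null autoparallel obeys $\dot E=-hE$. For $k\le0$ the function $|h|$ is
bounded away from zero, so the affine length $\int dt/E$ is finite in one time direction.

\section{Conclusion}

The regularity of all isotropic models of GTRC with two torsion functions, put forward in
\cite{MGK,M13,M26}, has been proved for $0<b<f_0$ and $1\le\omega<4$, and for smaller $\omega$
under the sharp condition \eqref{cond}. The proof covers all three spatial geometries and a causal
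fluid together with scalar fields having an arbitrary smooth nonnegative potential. Regularity
requires both roots of the torsion equation. As a result, the bounce of a flat or open Universe is
asymmetric, and in fluid models it joins the Friedmann stage to a de Sitter stage of high
curvature. All these results concern exactly homogeneous and isotropic fields. The stability of
the solutions against anisotropic and inhomogeneous perturbations, especially on the second
branch, remains open.

\begin{thebibliography}{99}

\bibitem{MGK} A. V. Minkevich, A. S. Garkun, and V. I. Kudin, ``On some physical aspects of
isotropic cosmology in Riemann--Cartan spacetime,'' JCAP 03 (2013) 040, arXiv:1302.2578.

\bibitem{HCNY} F.-H. Ho, H. Chen, J. M. Nester, and H.-J. Yo, ``General Poincar\'e gauge theory
cosmology,'' arXiv:1512.01202.

\bibitem{M11a} A. V. Minkevich, ``De Sitter spacetime with torsion as physical spacetime in the
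vacuum and isotropic cosmology,'' Mod. Phys. Lett. A \textbf{26}, 259 (2011), arXiv:1002.0538.

\bibitem{M11b} A. V. Minkevich, ``Limiting energy density and a regular accelerating Universe in
Riemann--Cartan spacetime,'' JETP Lett. \textbf{94}, 831 (2011).

\bibitem{M13} A. V. Minkevich, ``On theory of regular accelerating Universe in Riemann--Cartan
spacetime,'' Mod. Phys. Lett. A \textbf{28}, 1350090 (2013), arXiv:1309.6075.

\bibitem{M22} A. V. Minkevich, ``Limiting energy density and gravity in Riemann--Cartan
space-time,'' JCAP 03 (2022) 027, arXiv:2112.06739.

\bibitem{M26} A. V. Minkevich, ``Gauge gravitation theory in Riemann--Cartan space-time and the
nonsingular Universe,'' arXiv:2601.14293.

\bibitem{WE} J. Wainwright and G. F. R. Ellis (eds.), \emph{Dynamical Systems in Cosmology}
(Cambridge University Press, 1997).

\bibitem{HOP} F. W. Hehl, Yu. N. Obukhov, and D. Puetzfeld, ``On Poincar\'e gauge theory of
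gravity, its equations of motion, and Gravity Probe B,'' Phys. Lett. A \textbf{377}, 1775 (2013),
arXiv:1304.2769.

\end{thebibliography}
\end{document}
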